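# The State Complexity Of One-Way Self-Stabilizing Rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Dijkstra's self-stabilizing token ring when machines are deterministic and each of them reads only its predecessor. We show that four states per machine suffice for every number $n$ of machines, and that three states do not suffice once $n\ge 5$. The best earlier ring used five states. Moreover, we show that the least number of configurations of such a ring is $3^n n^{\theta+o(1)}$, where $\theta=\log_2(5/3)$.

## 1 Introduction

The members of a crew sit around a table and take turns at a single radio. Each of them displays a card and sees only the card of the person on the left. These two cards tell him whether it is his turn and which card to display afterwards. An accident may replace all the cards by arbitrary ones, so that several people claim the radio at once. How many different cards does each person need if order is to return by itself?

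This is the token ring problem with which Dijkstra (1974) founded the theory of self-stabilization. He gave three solutions for a ring of $n$ machines. Two of them use three and four states per machine, but they require machines to read both neighbors. In the remaining one information flows in one direction, and every machine has about $n$ states. Gouda and Haddix (1996) reduced this number to eight, and Klinkhamer and Ebnenasir (2016) reduced it to five. To our knowledge, the minimum in Dijkstra's model, where different machines may follow different rules, has not been determined.

In this paper, we show that the minimum is four. The difficulty is that a machine cannot tell one circulating token from several. The ring must therefore act as a clock with a long period, and it must also carry a signal that removes the extra tokens. In our ring a single bit, called the *mark*, does both jobs. The rules do not depend on $n$, and they work under any schedule. No ring of five or more machines works with three states (Section 3).

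The largest state space is a coarse measure of memory, since most machines could be smaller. Section 4 therefore considers the number of configurations, that is, the product of the numbers of states. We show that its minimum is $n^\theta3^n$, where $\theta=\log_2(5/3)\approx0.737$, up to a factor $O((\log n)^{1-\theta})$. The exponent has a simple interpretation. Passing tokens and removing extra ones takes three states, and the cheapest way to double the period of the clock is to replace a three-state machine by a five-state one. The Appendix contains all proofs.

### Related Literature

The closest works are Gouda and Haddix (1996) and Klinkhamer and Ebnenasir (2016). The latter authors found their ring by computer search, and they report that no smaller deterministic ring exists (see also Klinkhamer, 2016). As we understand it, their search is for one pair of programs, one for a distinguished machine and one for all the others, that serves a range of ring sizes. Our ring lies just outside this class, as Section 5.1 explains. Our lower bounds allow every machine to have its own program, which may depend on $n$.

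Fokkink, Hoepman and Pang (2005) determine the number of states needed by Dijkstra's own one-way protocol. Herman (1992) shows that three states suffice with randomization. From Dijkstra, Herman, and Gouda and Haddix we take the idea that one machine should occasionally issue a special token and wait for that token alone.

For machines that read both neighbors, lower bounds go back to Tchuente (1981), and the problem of minimizing the number of configurations appears in Haddad and Knuth (1985). Section 4 treats the one-way version of that problem.

Finally, two of our tools are familiar. Following tokens that never merge is a standard way of analyzing one-way rings (see Burns and Pachl, 1989). The counter in the proof of Theorem 4 relies on the parity argument for triangular maps with a single cycle (see Klimov and Shamir, 2002).

## 2 The Setup

There are $n\ge2$ *machines*, numbered $0,\dots,n-1$. Indices of machines are read modulo $n$. Machine $0$ is called the *root*.

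**Definition 1** (*Ring*). A ring specifies, for each machine $i$, a finite nonempty set $X_i$ of states and a rule $f_i:X_{i-1}\times X_i\to X_i$. We write $m_i=|X_i|$. The *size* of the ring is $m_0m_1\cdots m_{n-1}$.

A *configuration* assigns a state $y_i\in X_i$ to each machine. Machine $i$ is *privileged* if $f_i(y_{i-1},y_i)\ne y_i$, and it is *quiet* otherwise. A privileged machine *moves* by replacing $y_i$ with $f_i(y_{i-1},y_i)$.

An *execution* is an infinite sequence of configurations in which, at each step, some nonempty set of privileged machines moves simultaneously. It is *sequential* if one machine moves at each step. No fairness is assumed.

**Definition 2** (*Self-Stabilization*). A ring is self-stabilizing if it satisfies the following two conditions:

1. *No deadlock*: Every configuration has a privileged machine.
2. *Convergence*: In every sequential execution, exactly one machine is privileged from some time on, and every machine moves infinitely often.

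It is self-stabilizing *under all schedules* if the second condition also holds for executions that are not sequential.

These two notions correspond to the central daemon and to the unfair distributed daemon. Our lower bounds assume only the weaker notion, and our constructions satisfy the stronger one. The constructions also have the following property.

**Definition 3** (*Prompt Ring*). A ring is prompt if $f_i(l,f_i(l,s))=f_i(l,s)$ for all $i$, $l$ and $s$.

In a prompt ring, a machine that has moved stays quiet until its predecessor moves. If there is no deadlock and only one machine is privileged, then every move hands the privilege to the next machine. Thus, once order is restored, it is never lost and the machines act in strict rotation.

## 3 The Number Of States Per Machine

### 3.1 The Two-Bit Ring

The state of each machine is a pair $(\varphi,\mu)\in\{0,1\}^2$. We call $\varphi$ its *phase* and $\mu$ its *mark*. Let $(\varphi',\mu')$ denote the state of its predecessor.

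**Definition 4** (*Two-Bit Ring*). A machine is privileged exactly in the following cases.

**RULE 1:** If $i\neq0$ and $\varphi'\ne\varphi$, then machine $i$ adopts the phase $\varphi'$. Its new mark is $\max(\mu',\mu)$ if $\varphi'\equiv i\pmod 2$, and it is $\mu'$ otherwise.

**RULE 2:** If $i\neq0$, $\varphi'=\varphi$ and $\mu'>\mu$, then machine $i$ sets its mark to $1$.

**RULE 3:** If $i=0$, $\varphi'=\varphi$ and $\mu'\ge\mu$, then the root moves to $(1-\varphi,\,1-\mu')$.

A mark spreads around the ring in one lap, but it takes about $n$ laps to disappear, because each machine is willing to drop its mark in only one of the two phases. The root issues a new mark when it receives an unmarked token. It then refuses to move until it receives a marked one.

**Example 1.** Let $n=4$. The table shows the states, written as $\varphi\mu$, after each lap of a single token.

| Lap | Machine 0 | Machine 1 | Machine 2 | Machine 3 |
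|---|---|---|---|---|
| 0 | 00 | 00 | 00 | 00 |
| 1 | 11 | 11 | 11 | 11 |
| 2 | 00 | 00 | 01 | 01 |
| 3 | 10 | 10 | 10 | 11 |
| 4 | 00 | 00 | 00 | 00 |

### 3.2 Characterization Results

If several tokens circulated forever, the root would have to issue marks so often that they could never disappear. But the root issues a mark only when they have disappeared. This is the intuition behind our first result.

**Theorem 1** (*Sufficiency*). *For every $n\ge2$, the two-bit ring is prompt and self-stabilizing under all schedules.*

The converse rests on two facts. A self-stabilizing ring cannot repeat itself in fewer than $n-1$ laps, and a machine with three states remembers nothing from one lap to the next.

**Theorem 2** (*Necessity*). *If $n\ge5$, then every self-stabilizing ring has a machine with at least four states.*

**Corollary 1.** *For every $n\ge5$, the least value of $\max_i m_i$ over all self-stabilizing rings is four.*

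## 4 The Number Of Configurations

Let $M_n$ be the least size of a self-stabilizing ring of $n$ machines, and let $\theta=\log_2(5/3)$. Theorem 1 gives $M_n\le4^n$. In this section we determine both the exponential rate and the polynomial factor of $M_n$.

### 4.1 A Lower Bound

The proof of Theorem 2 shows that a machine with $m$ states multiplies the period of the ring by at most $\lfloor m/2\rfloor$. This suggests building the clock from four-state machines, each of which doubles the period. However, such a clock would have no state left for removing extra tokens. We show that the relevant multiplier is essentially $\lfloor(m-1)/2\rfloor$. Comparing it with the cost $m/3$ of using such a machine in place of a three-state one, we find that $m=5$ is the best choice.

**Theorem 3** (*Lower Bound*). *There is a constant $c>0$ such that $M_n\ge c\,n^{\theta}3^n$ for all $n\ge2$.*

### 4.2 A Nearly Optimal Ring

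To approach this bound, we let about $\log_2n$ five-state machines store one bit each. The root runs them as a counter, and three-state machines return the output of the counter to the root. Extra tokens delay this feedback, and we design the counter so that no positive delay can persist.

**Theorem 4** (*Upper Bound*). *There is a constant $C$ such that, for every $n\ge2$, some prompt ring of size at most $C\,n^{\theta}(\log n)^{1-\theta}\,3^n$ is self-stabilizing under all schedules.*

**Corollary 2.** $M_n=3^n\,n^{\log_2(5/3)+o(1)}$. *In particular, $M_n^{1/n}\to3$ and $M_n/3^n\to\infty$.*

Dijkstra's two-way ring has size $3^n$. Thus, one-way rings attain the same exponential rate, but they cannot attain the same size for large $n$.

## 5 Discussion

### 5.1 Identical Machines

Rule 1 treats odd and even machines differently. This difference disappears if machine $i$ stores $\psi=\varphi+i\bmod2$ in place of $\varphi$. Rule 1 then applies when $\psi'=\psi$. It flips $\psi$, and it uses the old mark exactly when the new value of $\psi$ is $0$. Rule 2 applies when $\psi'\ne\psi$ and $\mu'>\mu$. The phase test of the root becomes $\psi'\equiv\psi+n-1\pmod2$.

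Hence four states also suffice when all machines other than the root are identical, provided that the root knows the parity of $n$. This one bit of knowledge separates our ring from the class in which a single pair of programs serves all ring sizes.

### 5.2 Concluding Remarks

We have determined the least number of states per machine in a one-way self-stabilizing ring, as well as the exponential rate and the polynomial exponent of its least size. Our bounds on $M_n$ still differ by a factor of order $(\log n)^{1-\theta}$, which comes from a position counter in the root. We do not know whether this factor is needed. We have not tried to minimize the time to convergence, and our lower bounds do not apply to machines that read both neighbors.

## Appendix

### Proofs

The following lemma is used for both constructions.

**Lemma 1.** *Suppose that a prompt ring has no deadlock and is not self-stabilizing under all schedules. Then there are an integer $2\le q\le n$ and periodic sequences $(x_i(t))_{t\in\mathbb Z}$ in $X_i$ such that, for all $t$,*

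$$x_i(t)=f_i\big(x_{i-1}(t),x_i(t-1)\big)\ne x_i(t-1)\qquad(1\le i\le n-1),$$

$$x_0(t)=f_0\big(x_{n-1}(t-q),x_0(t-1)\big)\ne x_0(t-1).$$

**Proof of Lemma 1.** Let $P$ and $P'$ be the sets of privileged machines before and after a step in which the set $Q\subseteq P$ moves. Promptness gives

$$P'\subseteq(P\setminus Q)\cup(Q+1).\tag{1}$$

Thus $|P|$ never increases. If $P=\{i\}$, then $P'=\{i+1\}$, because there is no deadlock. Since convergence fails, some execution always has $|P|\ge2$. It repeats a configuration. Hence there is a periodic execution, infinite in both directions, in which $|P|$ is a constant $q\ge2$.

In this execution (1) is an equality and the union is disjoint. Put a token on each privileged machine, and let a moving machine pass its token to its successor. Tokens never meet, so they keep their cyclic order and all of them circulate. While a machine holds a token, its predecessor cannot move at an earlier step than it does. So each machine reads the state that its predecessor took when passing the token.

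Number the moves of the root by $t\in\mathbb Z$. Follow the token released at move $t$ for one lap, and let $x_i(t)$ be the state that machine $i$ takes when passing it. The root next passes this token at move $t+q$. This gives the stated equations. $\blacksquare$

**Proof of Theorem 1.** The ring is prompt by inspection. If machines $1,\dots,n-1$ are quiet, then all phases agree and the marks are nondecreasing from machine $0$ to machine $n-1$. The root is then privileged. So there is no deadlock.

Suppose that the theorem fails, and take $q$ and $x_i(t)=(\varphi_i(t),\mu_i(t))$ from Lemma 1. The root flips its phase at each move, and every other machine ends its move in the phase that it reads. We may therefore assume that $\varphi_i(t)\equiv t\pmod2$ for all $i$. Every move of a machine $i\neq0$ then uses Rule 1, so that

$$\mu_i(t)=\begin{cases}\max\{\mu_{i-1}(t),\,\mu_{i-1}(t-1)\}&\text{if }t\equiv i\pmod 2,\\ \mu_{i-1}(t)&\text{otherwise.}\end{cases}$$

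In the first case we have used the second case at $t-1$. Write $e(t)=\mu_0(t)$ and $r(t)=\mu_{n-1}(t)$. Induction on $i$ gives

$$r(t)=\max_{0\le j\le\ell(t)}e(t-j),\tag{2}$$

where $\ell(t)=n-1$ if $t\equiv n-1\pmod 2$, and $\ell(t)=n-2$ otherwise. Rule 3, applied to move $t+q$ of the root, gives

$$e(t+q)=1-r(t)\qquad\text{and}\qquad r(t)\ge e(t+q-1).\tag{3}$$

We claim that

$$r(t)=0\ \Longrightarrow\ e(t+1)=1.\tag{4}$$

Indeed, if $r(t)=0$, then (3) gives $r(t+1)\ge e(t+q)=1$. Since $\ell(t+1)\le\ell(t)+1$, the only term of (2) that occurs for $t+1$ and not for $t$ is $e(t+1)$. This proves (4).

Some $t$ has $r(t)=0$. Otherwise (3) would give $e\equiv0$, and (2) would give $r\equiv0$. For such a $t$, (4) gives $e(t+1)=1$, and so $r(t+1-q)=0$ by (3). Applying (4) again, we obtain $e(t-(q-2))=1$. But $0\le q-2\le n-2\le\ell(t)$, so (2) gives $r(t)=1$, a contradiction. $\blacksquare$

**Proof of Theorem 2.** We first develop some facts that hold for every self-stabilizing ring, whatever $n\ge2$.

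If machine $i$ starts in state $s$ and moves repeatedly while its predecessor stays in state $l$, then it eventually becomes quiet. Otherwise there would be an execution in which no other machine moves. Let $\delta_i(l,s)$ be the state in which it stops. We call this operation *relaxing* machine $i$.

Since there is no deadlock, there is a periodic sequential execution. Extend it to all negative times. By convergence, each of its configurations has exactly one privileged machine. After machine $i$ moves, only $i$ or $i+1$ can be privileged. Hence the machines are relaxed one after another in cyclic order.

Number these turns by $j\in\mathbb Z$, so that turn $j$ belongs to machine $j\bmod n$. Let $x_j$ be the state of that machine at the end of its turn, and put $x_j^t=x_{j+tn}$. For all integers $j$ and $t$:

- machine $j$ is quiet at $(x_{j-1}^t,x_j^t)$;
- machine $j$ is privileged at $(x_{j-1}^t,x_j^{t-1})$, and $x_j^t=\delta_j(x_{j-1}^t,x_j^{t-1})$.

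Call $x^t=(x_0^t,\dots,x_{n-1}^t)$ a *lap*. Each lap determines the next. So the number $p$ of distinct laps is also the least period of the sequence $(x^t)$.

**Lemma 2.** $p\ge n-1$.

**Proof of Lemma 2.** Suppose that $p+1\le n-1$. For integers $t_0,\dots,t_{n-1}$, consider the configuration in which machine $i$ is in state $x_i^{t_i}$. Put

$$g_0=t_{n-1}+p+1-t_0,\qquad g_i=t_{i-1}-t_i\quad(1\le i\le n-1).$$

These numbers sum to $p+1$. By periodicity, the predecessor of each machine $i$ is in state $x_{i-1}^{t_i+g_i}$. If $g_i=1$, then machine $i$ is privileged, and relaxing it increases $t_i$ by one. This lowers $g_i$ by one and raises $g_{i+1}$ by one.

Choose the $t_i$ so that $p+1$ of the $g_i$ equal $1$ and the others equal $0$. Some $i$ has $g_i=1$ and $g_{i+1}=0$. Relax that machine, and repeat. The resulting execution has at least $p+1\ge2$ privileged machines infinitely often, a contradiction. $\blacksquare$

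**Lemma 3.** *Fix $i$, a state $l\in X_{i-1}$ and a set $S\subseteq X_i$. Over all $t$ with $x_{i-1}^t=l$ and $x_i^{t-1},x_i^t\in S$, the state $x_i^t$ takes at most $\lfloor|S|/2\rfloor$ values.*

**Proof of Lemma 3.** Given $l$, the values of $x_i^{t-1}$ are privileged and the values of $x_i^t$ are quiet. They therefore form disjoint subsets of $S$. The map $\delta_i(l,\cdot)$ sends the first subset onto the second. $\blacksquare$

Choose the entries of a lap from left to right, and apply Lemma 3 with $S=X_i$. Together with Lemma 2, this gives

$$n-1\le p\le m_0\prod_{i=1}^{n-1}\lfloor m_i/2\rfloor.$$

If all $m_i\le3$, the right side is at most $3$, and so $n\le4$. $\blacksquare$

**Proof of Theorem 3.** Fix a self-stabilizing ring, and keep the notation of the preceding proof.

An *arc* is an interval of integers $[a,b]$ with $a<b\le a+n$. A *chain* on it is a sequence of states $y_j\in X_j$, $a\le j\le b$, such that machine $j$ is quiet at $(y_{j-1},y_j)$ for all $a<j\le b$. We write $u\to v$ if some chain on the arc under discussion starts at $u$ and ends at $v$. The set $R(u)=\{v:u\to v\}$ is nonempty, since we can relax the machines in order. For all $t$,

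$$x_a^t\to x_b^t\qquad\text{and}\qquad x_a^t\not\to x_b^{t-1}.\tag{5}$$

The first statement is clear. If the second failed, we could continue the chain from $x_b^{t-1}$ to $x_{a+n}^{t-1}=x_a^t$, and this would be a deadlock.

Call an arc *wide* if there are $u_1,u_2,u_3\in X_a$ and $v_1,v_2,v_3\in X_b$ such that $u_i\to v_i$ for all $i$, and $u_i\not\to v_j$ whenever $i<j$. Otherwise call it *narrow*. Restricting the three chains shows that a subarc of a wide arc is wide. Narrow arcs have the following property:

$$\text{if }v\in R(u'')\text{ for some }u''\text{ and }v\notin R(u)\cup R(u'),\ \text{ then }R(u)=R(u').\tag{6}$$

Indeed, suppose that $w\in R(u')\setminus R(u)$, and pick $v_1\in R(u)$. Then the triples $(u,u',u'')$ and $(v_1,w,v)$ show that the arc is wide. The other inclusion is symmetric.

**Lemma 4.** *There are no $a_0<a_1<a_2<a_3<a_4=a_0+n$ such that all four arcs $[a_{j-1},a_j]$ are narrow.*

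**Proof of Lemma 4.** Suppose that there are. Extend these *cut points* periodically, and let $a<b<c$ denote any three consecutive ones. We proceed in three steps.

**Step 1:** *On $[a,b]$, we have $R(x_a^t)=R(x_a^{t'})$ if and only if $t\equiv t'\pmod2$.*

Write $t\sim t'$ when these two sets are equal, and define $\approx$ in the same way on $[b,c]$. By (5), consecutive integers are inequivalent under both relations. By (5) and (6),

$$x_a^{t'}\not\to x_b^{t-1}\iff t'\sim t,\tag{7}$$

and the same holds for $\approx$ on $[b,c]$.

Suppose that $\sim$ has at least three classes. Choose $t$ equivalent to neither $1$ nor $2$. By (7), $x_a^t\to x_b^0$ and $x_a^t\to x_b^1$. By (5) on $[a,c]$, neither $x_b^0$ nor $x_b^1$ leads to $x_c^{t-1}$. Hence $0\approx t\approx1$, a contradiction. So there are two classes, and they alternate.

**Step 2:** *Assigning parities to states.*

Call $v\in X_b$ *reachable* if it ends some chain on $[a,b]$. For such a state, let

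$$L=\{t:x_a^t\to v\},\qquad L'=\{t:v\to x_c^t\}.$$

The set $L$ is nonempty, since otherwise (6) would give $0\sim1$. By Step 1, it is a union of parity classes. Take any $t\in L$. By (5) on $[a,c]$, we have $v\not\to x_c^{t-1}$. By (6), $R(v)=R(x_b^t)$ on $[b,c]$. By (7) and Step 1, $L'$ is the parity class of $t$. Hence $L=L'$ is a single parity class, which we denote by $\kappa_b(v)\in\mathbb Z/2\mathbb Z$.

We have $\kappa_b(x_b^t)\equiv t$. Since $x_{j+n}^t=x_j^{t+1}$, we also have $\kappa_{b+n}(v)=\kappa_b(v)+1$. Finally,

$$u\in X_a\text{ reachable and }u\to v\in X_b\ \Longrightarrow\ \kappa_a(u)=\kappa_b(v).\tag{8}$$

Otherwise we would obtain a chain across three consecutive arcs that violates (5).

**Step 3:** *An execution that does not converge.*

Consider configurations $y$, extended periodically, whose states at the cut points are reachable. Call $[a,b]$ *loaded* if $\kappa_a(y_a)\ne\kappa_b(y_b)$. This property is unchanged when the arc is shifted by $n$. By (8), a loaded arc has a privileged machine among $a+1,\dots,b$.

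Start with $y_{a_j}=x_{a_j}^{\,j}$ for $j=0,1,2,3$. The parities at $a_0,\dots,a_4$ are $0,1,0,1,1$, so exactly three of the four arcs are loaded. Choose the loaded arc $[a,b]$ whose successor is not loaded, and relax machines $a+1,\dots,b$ in order. At least one move occurs. The new state at $b$ is reachable, and by (8) it has parity $\kappa_a(y_a)$. Thus $[a,b]$ is no longer loaded and its successor is.

Repeating this operation gives an execution with at least three privileged machines infinitely often, a contradiction. $\blacksquare$

**Lemma 5.** *Let $[a,b]$ be wide, and suppose that at most $e$ of the numbers $m_{a+1},\dots,m_b$ are even. Then all these numbers are at least $3$, and the number of distinct tuples $(x_a^t,\dots,x_b^t)$ is at most*

$$m_a\,(e+1)^4\prod_{j=a+1}^{b}\left\lfloor\frac{m_j-1}{2}\right\rfloor.$$

**Proof of Lemma 5.** Take $u_i$ and $v_i$ from the definition of a wide arc. For $a<j\le b$, give a state $y\in X_j$ *level* $1$ if $u_1\to y$ on $[a,j]$, level $2$ if $u_2\to y$ and $u_1\not\to y$, and level $3$ otherwise. A chain from $u_i$ to $v_i$ has level $i$ at every such $j$. So all three levels occur in each $X_j$. Along any chain, the level never increases.

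For each $t$, record the levels of $x_j^t$ and $x_j^{t-1}$ at those $j\in(a,b]$ for which $m_j$ is even. A record consists of two nonincreasing sequences in $\{1,2,3\}$. There are therefore at most $\binom{e+2}{2}^2\le(e+1)^4$ records.

Fix a record and choose the entries of the tuple from left to right. If $m_j$ is even, then $x_j^t$ and $x_j^{t-1}$ lie in a known union of at most two levels, which has at most $m_j-1$ elements. By Lemma 3, there are at most $\lfloor(m_j-1)/2\rfloor$ choices for $x_j^t$. If $m_j$ is odd, Lemma 3 with $S=X_j$ gives the same bound. $\blacksquare$

We can now complete the proof. Let $a_0=0$. Let $a_j$ be the least $b\in(a_{j-1},n]$ for which $[a_{j-1},b]$ is narrow, with $a_j=\infty$ if there is none. If $a_4$ were finite, we could extend the fourth arc to $n$ and contradict Lemma 4. Hence $\{0,\dots,n-1\}$ is divided into at most four intervals, each of which is a single machine or a wide arc. By Lemma 5, at most four machines have fewer than three states. Every machine has at least two, since it moves.

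Let $e$ be the number of machines for which $m_i$ is even, and put $G(m)=\max\{1,\lfloor(m-1)/2\rfloor\}$. Since $m\le4G(m)$, Lemmata 2 and 5 give

$$n-1\le p\le4^4(e+1)^{16}\prod_{i=0}^{n-1}G(m_i).\tag{9}$$

For every integer $r\ge1$ we have $(2r+1)/3\ge r^\theta$, because equality holds at $r=1$ and $r=2$ and the function $r^\theta$ is concave. It follows that $(2r+2)/(3r^\theta)>1$. This ratio tends to infinity and equals $4/3$ at $r=1$. So its minimum $\lambda$ over the integers $r\geq 1$ satisfies $1<\lambda\le4/3$. Therefore

$$\frac m3\ge\begin{cases}G(m)^\theta&\text{if }m\ge3\text{ is odd},\\ \lambda\,G(m)^\theta&\text{if }m\ge4\text{ is even},\\ \tfrac12\lambda\,G(m)^\theta&\text{if }m=2.\end{cases}$$

Multiplying these inequalities and using (9), we obtain

$$\frac{m_0\cdots m_{n-1}}{3^n}\ \ge\ \frac{1}{16}\cdot\frac{\lambda^e}{(e+1)^{16\theta}}\left(\frac{n-1}{256}\right)^{\theta}.$$

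Since $\lambda>1$, the middle factor is bounded below by a positive constant independent of $e$. $\blacksquare$

**Proof of Theorem 4.** By Theorem 1, we may assume that $n$ is large. Let $K$ be the power of two with $\log_2n\le K<2\log_2n$, and let $k=\lceil\log_2(n/K)\rceil$. Then

$$2\le k\le\min\{K,\,n-2\}\qquad\text{and}\qquad K2^k\ge n.$$

Bits are added modulo $2$ throughout.

Machines $1,\dots,k$ are *counters*, with states $\mathsf a_0,\mathsf a_1,\mathsf b_0,\mathsf b_1,\star$. The *type* of a state is $\mathsf a$, $\mathsf b$ or $\star$. Its *bit* is its subscript, and the bit of $\star$ is $0$. Machines $k+1,\dots,n-1$ are *relays*, with states $\mathsf a,\mathsf b_0,\mathsf b_1$.

The root has states $(\sigma,\mathsf a)$ and $(\sigma,\mathsf b)$, where $\sigma$ is a state of a *controller* described below. Each $\sigma$ has a *command* $u\in\{0,1,\star\}$ and two successors $N(\sigma,0)$ and $N(\sigma,1)$. Machine $1$ reads $(\sigma,\mathsf a)$ as $\mathsf a_0$. It reads $(\sigma,\mathsf b)$ as $\mathsf b_u$ if $u$ is a bit, and as $\star$ if $u=\star$. The rules are as follows.

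**RULE 1:** A counter with bit $z$ is privileged when its type differs from the type that it reads. It moves to $\mathsf a_z$ on reading type $\mathsf a$, to $\mathsf b_{z+z'}$ on reading $\mathsf b_{z'}$, and to $\star$ on reading $\star$.

**RULE 2:** A relay copies what it reads. The first relay reads $\mathsf a_0$ and $\mathsf a_1$ as $\mathsf a$, and it reads $\star$ as $\mathsf b_1$.

**RULE 3:** The root moves from $(\sigma,\mathsf a)$ to $(\sigma,\mathsf b)$ on reading $\mathsf a$. It moves from $(\sigma,\mathsf b)$ to $(N(\sigma,r),\mathsf a)$ on reading $\mathsf b_r$, unless $r=0$ and the command of $\sigma$ is $\star$. In all other cases it is quiet.

Thus, at each of its *steps* the controller issues a command and then receives a *reply* $r$. Its program consists of resets and frames.

A *reset* ignores the replies and issues the commands

$$\star,\ 0,\ \underbrace{\star,\dots,\star}_{4K},\ 0.$$

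It is followed by a frame.

A *frame* has $2K$ steps, with commands $u_0,\dots,u_{2K-1}$ and replies $r_0,\dots,r_{2K-1}$. Its commands are bits:

- For $0\le j\le k-2$, we have $u_j=1$ exactly when $r_i=0$ for all $i<j$. In particular, $u_0=1$.
- We have $u_{k-1}=1$, and $u_j=0$ for $j\ge k$.

Let $r_j^-$ be the replies in the preceding frame, taken to be $0$ in the first frame after a reset. The frame *passes* if

$$r_0\ne r^-_K,\qquad r_{K-1}\ne r^-_{2K-1},\qquad(r_0,\dots,r_{k-2})\ne(0,\dots,0).\tag{10}$$

A frame that passes is followed by another frame. Any other frame is followed by a reset.

During a reset the controller stores only its position. During a frame it also stores two replies and two flags. The flags record whether the relevant replies so far are all zero and whether a test has failed. Hence the root has $O(K)$ states, and the ring has size

$$O(K)\,5^k\,3^{n-k-1}=O\big(K\,(n/K)^\theta\,3^n\big)=O\big(n^\theta(\log n)^{1-\theta}\,3^n\big).$$

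The ring is prompt. Suppose that all machines other than the root are quiet. Then the root reads $\mathsf a$ if it is in a state $(\sigma,\mathsf a)$. Otherwise it reads some $\mathsf b_r$, with $r=1$ if its command is $\star$. In each case it is privileged, so there is no deadlock.

Suppose that the ring is not self-stabilizing under all schedules, and take $q\ge2$ and $x_i(t)$ from Lemma 1. Shift the index so that $x_0(2s)=(\sigma(s),\mathsf b)$. Let $u(s)$ be the command of $\sigma(s)$, let $z_i(s)$ be the bit of $x_i(2s)$ for $1\le i\le k$, and define the *output* $y(s)$ by $x_{n-1}(2s)=\mathsf b_{y(s)}$.

Moves with an odd index preserve the bits of the counters. If $u(s)=\star$, then all $z_i(s)=0$ and $y(s)=1$. Otherwise, writing $z_0(s)=u(s)$,

$$z_i(s)=z_i(s-1)+z_{i-1}(s)\quad(1\le i\le k),\qquad y(s)=z_k(s).\tag{11}$$

Move $2s+1$ of the root reads $x_{n-1}(2s+1-q)$, which must differ from $\mathsf a$. So $q=2d+1$ with $1\le d<n$, and

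$$\sigma(s+1)=N\big(\sigma(s),y(s-d)\big),\qquad u(s)=\star\ \Longrightarrow\ y(s-d)=1.\tag{12}$$

In other words, the replies are the outputs delayed by $d$ steps. We derive a contradiction in four steps.

**Step 1:** *The output during frames.*

Consider a maximal sequence of consecutive frames, with arbitrary replies. If it follows a reset, then all $z_i$ are zero when it begins. For the present calculation we may then replace $u$, $z$ and $y$ at all earlier steps by zero.

Let $D$ be the operator that delays a sequence by one step. By (11), $(1+D)^ky=u$. Since $K$ is a power of two, $(1+D)^K=1+D^K$. Thus the sequence $w(s)=y(s)+y(s-K)$ satisfies

$$w=(1+D)^{K-k}u=\sum_{j=0}^{K-k}h_jD^ju,\qquad h_0=h_{K-k}=1.$$

In each frame, $u$ equals $1$ at positions $0$ and $k-1$ and vanishes after position $k-1$. Therefore, in each frame,

$$w=1\text{ at positions }0\text{ and }K-1,\qquad w=0\text{ at positions }K,\dots,2K-1.\tag{13}$$

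Let $Y_j(f)$ and $U_j(f)$ be the output and the command at position $j$ of frame $f$. We have $y(s)+y(s-2K)=w(s)+w(s-K)$. So (13) gives, for $0\le j\le k-2$,

$$Y_j(f)=Y_j(f-1)+U_j(f)+\sum_{i<j}h_{j-i}\,U_i(f),\tag{14}$$

where $h_l=0$ for $l>K-k$.

**Step 2:** *Frames count.*

Suppose that frames continue forever, regardless of (10), and that the replies in frame $f$ are the outputs of frame $f-\rho$ for a fixed $\rho\ge0$. We need two cases. In the first, frames are indexed by all integers. In the second, $\rho=0$ and frames $1,2,\dots$ follow a reset, with $Y_j(0)=0$.

We claim that, for $0\le j\le k-1$, the vector $V_j(f)=(Y_0(f),\dots,Y_{j-1}(f))$ has period $2^j$ and takes each value once per period. This is trivial for $j=0$. Suppose that it holds up to some $j\le k-2$. For $i\le j$, we have $U_i(f)=1$ exactly when $V_i(f-\rho)=0$. Over any $2^j$ consecutive frames, $U_i$ therefore equals $1$ exactly $2^{j-i}$ times. Summing (14), we obtain

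$$Y_j(f+2^j)=Y_j(f)+1,$$

which proves the claim for $j+1$.

In particular, suppose that replies are not delayed after some reset. By (13), the first two tests in (10) always hold. By the claim, the third holds for $0<f<2^{k-1}$. Hence at least $2^{k-1}$ frames, that is, at least $K2^k\ge n$ steps, precede the next reset.

**Step 3:** *Resets occur.*

Suppose not. Then all frames pass. Index the steps so that frames begin at multiples of $2K$. The first two tests in (10) say that $w(-d)=w(K-1-d)=1$. By (13), both $-d$ and $K-1-d$ lie in $\{0,\dots,K-1\}$ modulo $2K$. This forces $d=2K\rho$ for an integer $\rho$. By Step 2, some $f$ has $V_{k-1}(f-\rho)=0$. Frame $f$ then fails the third test, a contradiction.

**Step 4:** *Resets exclude a positive delay.*

Let $T$ be the set of steps at which the block of $4K$ stars in a reset begins. By Step 3, $T$ is nonempty. By periodicity, every maximal sequence of frames lies between two resets.

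The outputs during a reset are $1$, then $0$, then $4K$ ones, then $0$. Any $3K$ consecutive steps within a sequence of frames contain two steps $s-K$ and $s$ such that $s$ begins a frame. By (13), their outputs differ. It follows that $4K$ consecutive outputs all equal $1$ only if the first of these steps belongs to $T$. By (12), therefore,

$$\tau\in T\ \Longrightarrow\ \tau-d\in T.\tag{15}$$

We claim that, for each $j\ge0$, the state $\sigma(\tau+j)$ and the bits $z_i(\tau+j)$ do not depend on $\tau\in T$. This holds for $j=0$, since the controller is at a fixed position of the reset and all bits are zero. If it holds for $j$, then $y(\tau+j)$ does not depend on $\tau$ either. By (15),

$$y(\tau+j-d)=y(\tau+j).\tag{16}$$

By (12), $\sigma(\tau+j+1)$ does not depend on $\tau$, and so neither do the next command and the next bits. This proves the claim, and with it (16) for all $j\ge0$.

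By (16), after each $\tau\in T$ the controller receives exactly the replies that it would receive without delay. By Step 2, distinct elements of $T$ differ by at least $n$. This contradicts (15), because $1\le d<n$. $\blacksquare$

## References

Burns, J. E. and J. Pachl (1989). Uniform self-stabilizing rings. *ACM Transactions on Programming Languages and Systems* 11, 330–344.

Dijkstra, E. W. (1974). Self-stabilizing systems in spite of distributed control. *Communications of the ACM* 17, 643–644.

Fokkink, W., J.-H. Hoepman and J. Pang (2005). A note on $K$-state self-stabilization in a ring with $K=N$. *Nordic Journal of Computing* 12, 18–26.

Gouda, M. G. and F. F. Haddix (1996). The stabilizing token ring in three bits. *Journal of Parallel and Distributed Computing* 35, 43–48.

Haddad, R. W. and D. E. Knuth (1985). *A Programming and Problem-Solving Seminar*. Report STAN-CS-85-1055, Stanford University.

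Herman, T. (1992). Self-stabilization: randomness to reduce space. *Distributed Computing* 6, 95–98.

Klimov, A. and A. Shamir (2002). A new class of invertible mappings. In *Cryptographic Hardware and Embedded Systems (CHES 2002)*, 470–483.

Klinkhamer, A. (2016). *On the Limits and Practice of Automatically Designing Self-Stabilization*. Ph.D. dissertation, Michigan Technological University.

Klinkhamer, A. and A. Ebnenasir (2016). Shadow/puppet synthesis: a stepwise method for the design of self-stabilization. *IEEE Transactions on Parallel and Distributed Systems* 27, 3338–3350. See also "Token Passing" in the documentation of their tool Protocon.

Tchuente, M. (1981). Sur l'auto-stabilisation dans un réseau d'ordinateurs. *RAIRO Informatique Théorique* 15, 47–66.
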